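\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\numberwithin{equation}{section}
\begin{document}

\title{Kernel bundles and moduli spaces of stable sheaves on K3 surfaces}
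\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yoshioka's theorem on moduli spaces of stable
sheaves with primitive Mukai vector $v$ of positive rank on a K3 surface.
They are non-empty exactly when $\langle v^2\rangle\geq-2$, they are
deformations of Hilbert schemes of points, and for
$\langle v^2\rangle\geq2$ their period is $v^\perp$.
Besides standard deformations of the surface, the proof needs one
elementary estimate for the kernel of an evaluation map.
It uses no derived categories, no Bridgeland stability, no dimension
counts, and no previously known existence or irreducibility theorem
in rank greater than one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Throughout, $X$ is a complex projective K3 surface and
$\omega\in H^4(X,\Z)$ is the class of a point.
For $x=r+\xi+a\omega\in H^*(X,\Z)$ with $\xi\in H^2(X,\Z)$, write
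$\rk x=r$, $c_1(x)=\xi$ and $x^\vee=r-\xi+a\omega$.
If $r>0$, then $\ell(x)$ is the largest integer dividing both $r$ and $\xi$.
The Mukai pairing is
\[
 \langle x,y\rangle=-\int_X x^\vee y,
 \qquad\text{so that}\qquad
 \langle x^2\rangle=(\xi^2)-2ra.
\]
The lattice $H^*(X,\Z)$ carries the weight two Hodge structure in which
$H^0$ and $H^4$ have type $(1,1)$.
A coherent sheaf $E$ has Mukai vector
\[
 v(E)=\ch(E)\sqrt{\td_X}=\rk E+c_1(E)+(\chi(E)-\rk E)\omega .
\]
Given an ample divisor $H$, the Gieseker stable sheaves with Mukai
vector $v$ have a moduli space $M_H(v)$.
We call $H$ \emph{general} if it avoids a locally finite set of
hyperplanes determined by $v$. These hyperplanes and Mukai's
homomorphism $\theta_v$ are recalled in section \ref{ss:notation}.

In rank one, $M_H(v)$ is a Hilbert scheme of points, and its period was
found by Beauville \cite{B}. In higher rank, Mukai \cite{Mu1,Mu2}
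constructed the symplectic form and studied the case
$\langle v^2\rangle\leq0$. Kuleshov \cite{Ku} constructed exceptional
bundles, and O'Grady \cite{O} determined the period when $c_1(v)$ is
primitive. The general statement is due to Yoshioka
\cite[Thm.~0.1]{Y1}, \cite[Thm.~8.1]{Y2}.
The purpose of this paper is to give a simpler proof of it.

\begin{thm}\label{thm:main}
Let $v\in H^*(X,\Z)$ be primitive, with $\rk v>0$ and $c_1(v)\in\NS(X)$,
and let $H$ be general. Put $n=\langle v^2\rangle/2+1$.
\begin{enumerate}
\item[(1)]
$M_H(v)\neq\emptyset$ if and only if $n\geq0$.
\item[(2-1)]
If $n\geq0$, then $M_H(v)$ is deformation equivalent to $\Hilb_X^n$.
Thus it is a point for $n=0$ and an irreducible symplectic manifold
for $n\geq1$.
\item[(2-2)]
If $n\geq2$, then $\theta_v$ is a Hodge isometry from $v^\perp$ onto
$H^2(M_H(v),\Z)$ equipped with Beauville's form.
\end{enumerate}
\end{thm}

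All deformations that occur come from families of polarized K3 surfaces.
The statement in \cite{Y1} also allows birational transformations in
(2-1). As we need none, the following consequence is immediate.

\begin{cor}
For $n\geq 0$, the manifolds $M_H(v)$ and $\Hilb_X^n$ are diffeomorphic
and have the same Hodge numbers.
\end{cor}

Several proofs of Theorem \ref{thm:main} exist.
The one in \cite{Y1} starts from the case $\ell(v)=1$, reflects in
exceptional bundles of large rank, and estimates the dimensions of many
strata in stacks of sheaves.
The arguments in \cite{Y2,Y4} rest on theorems about the preservation of
stability under Fourier--Mukai equivalences (see also \cite{Y3}).
Perego and Rapagnetta \cite{PR} made the method of \cite{Y4} more
elementary, but they take non-emptiness, and the irreducibility theorem of
\cite{KLS}, as input.
Bottini \cite{Bo} gave a proof from scratch by wall-crossing for
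Bridgeland stability, using stability conditions in families.

The proof below uses none of these tools. Its inputs are listed in
section \ref{ss:known}. They are the general theory of moduli of sheaves,
basic facts on moduli of K3 surfaces, and Beauville's results on
$\Hilb_X^n$. Existence, irreducibility and the period are obtained
together, and the cases $\langle v^2\rangle=-2,0$ need no separate
treatment.

\subsection{Outline of the proof}
For a sheaf $G$ we put
\[
 K_G:=\ker\bigl(\ev_G:H^0(G)\otimes\cO_X\to G\bigr).
\]
Let $u:=v(\cO_X)=1+\omega$, and let $R(x):=x+\langle x,u\rangle u$ be the
reflection in $u$. The main step is the following.

\begin{prop}\label{prop:key}
Suppose that $\Pic(X)=\Z H$. Let $r,d,a$ be positive integers, and put
\[
 v=r+dH+a\omega,\qquad w=-R(v)=a-dH+r\omega,\qquad
 n=\langle v^2\rangle/2+1 .
\]
Assume that
\begin{equation}\label{eq:hyp}
 n\geq0,\qquad \gcd(a,d)=1,\qquad a>(n+1)d^2 .
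\end{equation}
Then $E\mapsto K_E$ is an isomorphism $M_H(v)\to M_H(w)$, under which
$\theta_w=\theta_v\circ(-R)$.
\end{prop}

Neither space is assumed to be non-empty.
For the proof, take a $\mu$-semi-stable sheaf $G$ with $v(G)=v$ and a
saturated $\mu$-stable subsheaf of $K_G$ of maximal slope, with Mukai
vector $a'-d'H+r'\omega$. A count of sections gives
\[
 a'/d'\geq a/d\qquad\text{and}\qquad r'/d'\geq r/d .
\]
For large $a$, Mukai's inequality turns the second inequality into an
equality. If $G$ is stable, this single equality shows that $G$ is
globally generated, that $H^1(G)=0$, and that $K_G$ is stable.
Moreover, the pair of inequalities is \emph{symmetric in $r$ and $a$}.
So the same estimate applies to $K^\vee$ for $K\in M_H(w)$, and there it
produces the inverse map.

Now fix $n$, and write $[r,d,a]$ for the deformation type of
$M_H(r+dH+a\omega)$ on a surface with $\Pic=\Z H$.
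By tensoring with line bundles and deforming the surface, any $M_H(v)$
is of type $[r,l,a]$ with $l=\ell(v)$ and $a$ as large as we like.
The same operations show that for $\ell(v)=1$ the type depends only on
the rank. Since $v$ is primitive, $\gcd(a,l)=1$. Hence
\begin{equation}\label{eq:chain}
 [r,l,a]=[a,-l,r]=[a,-1,1]=[1,1,a],
\end{equation}
where the outer equalities are Proposition \ref{prop:key}.
The last term is the Hilbert scheme.

Several ingredients are borrowed.
Combining deformations with the reflection in $\cO_X$ after a large twist
is the strategy of \cite{Y4} and \cite{PR}, and isomorphisms like that of
Proposition \ref{prop:key} are obtained in \cite{Y3,Y4} by Fourier--Mukai
methods. The numerical Lemma \ref{lem:num} is a simple variant of the
``basic lemmas'' of \cite{Y3}.
The deformation arguments of section \ref{sec:def} go back to \cite{GH}
and \cite{O} (compare \cite[sect.~1.2]{Y1}); we prove what we need.
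Studying a subbundle of a kernel bundle through the smallest trivial
bundle containing it is a device from the theory of curves \cite{Bu}.
On an arbitrary surface, Mondal \cite{Mon} shows by restriction to curves
that $E\mapsto K_{E(mH)}$ is a closed immersion into the $\mu$-stable
locus for $m\gg0$; for the existence of sheaves we need surjectivity.
Our contribution is the symmetric estimate, Lemma \ref{lem:est}, and the
resulting direct proof of both directions of Proposition \ref{prop:key},
which reduces the whole theorem to \eqref{eq:chain}.

\section{Preliminaries}

\subsection{Notation}\label{ss:notation}
Stable and semi-stable are meant in the sense of Gieseker, and the prefix
$\mu$ refers to slopes. All such sheaves are torsion free.

For $v$ of rank $r>0$, put $b(v):=r^2(\langle v^2\rangle+2r^2)/4$.
A \emph{wall} is a hyperplane $D^\perp$ in the ample cone, where
$D\in\NS(X)$ and $-b(v)\leq(D^2)<0$.
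A \emph{chamber} is a connected component of the complement of the walls,
and $H$ is \emph{general} if it lies in a chamber.
These notions depend on $v$ only through $\rk v$ and $\langle v^2\rangle$.

Let $p:S\times X\to S$ be the projection. For $S$ smooth and a coherent
sheaf $\mathcal F$ on $S\times X$, put
\[
 \lambda_{\mathcal F}(x):=
 \bigl[p_*\bigl(\ch(\mathcal F)\sqrt{\td_X}\,x^\vee\bigr)\bigr]_1
 \in H^2(S,\Q),\qquad x\in H^*(X,\Z),
\]
where $[\;\;]_1$ is the component in $H^2$. This is additive in
$\mathcal F$. Since $\sqrt{\td_X}=u=u^\vee$, the
Grothendieck--Riemann--Roch theorem and the projection formula give
\begin{equation}\label{eq:lambda}
 \lambda_{\mathcal F}(u)=\sum_i(-1)^ic_1(R^ip_*\mathcal F),\qquad
 \lambda_{p^*W}(x)=-\langle x,u\rangle\,c_1(W)
\end{equation}
for any vector bundle $W$ on $S$.

A quasi-universal family of similitude $\rho$ is a sheaf $\cE$ on
$M_H(v)\times X$, flat over $M_H(v)$, whose fibre over each $E$ is
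$E^{\oplus\rho}$. Such families exist, and
\[
 \theta_v:=\rho^{-1}\lambda_{\cE}|_{v^\perp}:
 v^\perp\to H^2(M_H(v),\Q)
\]
is independent of the choice (\cite[Thm.~A.5]{Mu2}, \cite{O}).
It is a morphism of Hodge structures, because $\ch(\cE)$ is algebraic.
Its integrality will be part of what we prove.

\subsection{Some known results}\label{ss:known}
We use the following five facts. None of them asserts that a moduli space
of sheaves of rank greater than one is non-empty or connected.

\smallskip\noindent
(F1) \emph{Stable sheaves} \cite{Mu1}.
A stable sheaf $E$ satisfies
$\langle v(E)^2\rangle=\dim\Ext^1(E,E)-2\geq-2$.
The space $M_H(v)$ is smooth and carries a holomorphic symplectic form.

\smallskip\noindent
(F2) \emph{Chambers} (\cite[sect.~4.C]{HL}, \cite[sect.~2.1]{PR}).
The walls are locally finite, and (semi-)stability of sheaves with Mukai
vector $v$ is constant on each chamber.
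If $H$ is general, $E$ is $\mu$-semi-stable with $v(E)=v$, and
$0\neq F\subset E$ has the same slope as $E$, then
$c_1(F)/\rk F=c_1(E)/\rk E$.

\smallskip\noindent
(F3) \emph{Relative moduli spaces}
(\cite[Thm.~4.3.7, sects.~4.6 and 6.2]{HL}, \cite[Thm.~1.17]{Mu1}).
Let $\mathcal X\to T$ be a smooth projective family of K3 surfaces over a
smooth connected curve, with a relatively ample line bundle $\mathcal H$.
Let $v_t=r+d\mathcal H_t+a\omega$ with $r>0$.
The moduli spaces of semi-stable sheaves with Mukai vector $v_t$ are the
fibres of a projective $T$-scheme. Its stable locus is open, is smooth
over $T$, and carries a quasi-universal family.

\smallskip\noindent
(F4) \emph{K3 surfaces}.
Every even lattice of signature $(1,0)$ or $(1,1)$ is the
N\'eron--Severi lattice of a projective K3 surface \cite[Cor.~2.9]{Mor}.
If a class of positive square is orthogonal to no $(-2)$-class, the
identification can be chosen to make it ample \cite[Ch.~8]{H}.
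The moduli space of K3 surfaces with a primitive polarization of given
degree is irreducible \cite[Chs.~5, 6]{H}; hence any two of them are
fibres of a family $(\mathcal X,\mathcal H)$ as in (F3).

\smallskip\noindent
(F5) \emph{Hilbert schemes} \cite[sects.~6, 8, 9]{B}.
Beauville's form $B$ is locally constant in families of irreducible
symplectic manifolds. For $n\geq1$, $\Hilb_X^n$ is such a manifold.
Let $\cZ$ be the universal subscheme. Put
$i(\alpha)=p_*([\cZ]\alpha)$ for $\alpha\in H^2(X,\Z)$, and let
$\delta=-c_1(p_*\cO_{\cZ})$, which is half the class of the divisor of
non-reduced subschemes. For $n\geq2$ there is an orthogonal decomposition
\begin{gather*}
 H^2(\Hilb_X^n,\Z)=i(H^2(X,\Z))\oplus\Z\delta,\\
 B(i(\alpha),i(\alpha))=(\alpha^2),\qquad B(\delta,\delta)=2-2n .
\end{gather*}

\begin{rem}
Some authors call $H$ general as soon as the last property in (F2) holds.
Such an $H$ has the same stable sheaves as any adjacent chamber
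\cite[sect.~2.1.2]{PR}, so Theorem \ref{thm:main} covers it too.
\end{rem}

\subsection{The case of rank one}

\begin{lem}\label{lem:hilb}
Theorem \ref{thm:main} holds for $v=1+(1-n)\omega$, $n\geq0$.
\end{lem}

\begin{proof}
Here $M_H(v)=\Hilb_X^n$, with universal family $I_{\cZ}$. Let $n\geq2$.
The lattice $v^\perp$ is the orthogonal sum of $H^2(X,\Z)$ and $\Z y$,
where $y=u+(n-2)\omega$ and $\langle y^2\rangle=2-2n$.
We have $\lambda_{I_{\cZ}}=-\lambda_{\cO_{\cZ}}$, and $\ch(\cO_{\cZ})$
begins with the codimension two class $[\cZ]$.
Hence $\lambda_{I_{\cZ}}(\alpha)=i(\alpha)$ for $\alpha\in H^2(X,\Z)$, and
$\lambda_{I_{\cZ}}(\omega)=0$. By \eqref{eq:lambda},
$\lambda_{I_{\cZ}}(u)=\delta$. So $\theta_v(y)=\delta$, and (F5) applies.
\end{proof}

\section{Reflection}

In this section $\Pic(X)=\Z H$ and $(H^2)=2k$.
We abbreviate $r+dH+a\omega$ to $(r,d,a)$.
If $v(E)=(r,d,a)$, we put $\deg E=d$ and, for $r>0$, $\mu(E)=d/r$.
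Note that $\chi(E)=r+a$.
A $\mu$-semi-stable sheaf $E$ is stable if and only if
\begin{equation}\label{eq:stab}
 d_1/r_1=d/r\quad\Longrightarrow\quad a_1/r_1<a/r
\end{equation}
for all $0\neq F\subsetneq E$, where $v(F)=(r_1,d_1,a_1)$.
It is enough to test those $F$ with $r_1<r$.
Recall also that on a smooth surface, the kernel of a map from a vector
bundle to a torsion free sheaf is a vector bundle.

\subsection{Estimate}
Every non-zero torsion free sheaf has a saturated $\mu$-stable subsheaf
whose slope is maximal among all non-zero subsheaves: take a subsheaf of
least rank among those of maximal slope, and saturate it.

\begin{lem}\label{lem:est}
Let $G$ be $\mu$-semi-stable with $v(G)=(r,d,a)$, where $r,d,a>0$.
\begin{enumerate}
\item[(1)]
$K_G$ is a vector bundle with $\rk K_G\geq a$ and $\deg K_G\geq-d$.
In particular $\mu(K_G)\geq-d/a$. If $\mu(K_G)=-d/a$, then
$H^1(G)=H^2(G)=0$ and $\ev_G$ is surjective outside a finite set.
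\item[(2)]
Let $K'\subset K_G$ be a saturated $\mu$-stable subsheaf of maximal
slope, and write $v(K')=(a',-d',r')$. Then
\begin{equation}\label{eq:sym}
 0<d'\leq d,\qquad \frac{a'}{d'}\geq\frac ad,\qquad
 \frac{r'}{d'}\geq\frac rd .
\end{equation}
\item[(3)]
If $r'/d'=r/d$, then $G$ has a globally generated subsheaf $F$ with
$v(F)=(r',d',a')$, $h^0(F)=r'+a'$ and $K_F=K'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $V=H^0(G)$, and let $I$ be the image of $\ev_G$.
Since $\mu(G)>0$, we have $H^2(G)=\Hom(G,\cO_X)^\vee=0$, so
$\dim V=r+a+h^1(G)$. Therefore
\[
 \rk K_G=a+h^1(G)+(r-\rk I)\geq a,\qquad
 \deg K_G=-\deg I\geq-\frac dr\rk I\geq-d .
\]
If $\mu(K_G)=-d/a$, then $\rk K_G=a$ and $\deg K_G=-d$.
So $h^1(G)=0$, and $G/I$ has rank and degree zero, hence finite support.

(2) The map $V\to H^0(I)$ is bijective and $H^1(\cO_X)=0$. Hence
\[
 H^0(K_G)=H^1(K_G)=0 .
\]
The sheaf $K'$ is a vector bundle of rank $a'$ inside $V\otimes\cO_X$, and
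a general projection gives an injection $K'\to\cO_X^{\oplus a'}$.
Its determinant is a non-zero section of $\cO_X(d'H)$, so $d'\geq0$.
If $d'=0$, the injection is an isomorphism, contrary to $H^0(K_G)=0$.
Thus $d'>0$. The inequalities $-d'/a'\geq\mu(K_G)\geq-d/a$ now give
$a'/d'\geq a/d$.

Put $Q=K_G/K'$. This sheaf is torsion free. By the maximality of
$\mu(K')$, each of its non-zero subsheaves has slope at most
$\mu(K')<0$. In particular $d'=\deg Q-\deg K_G\leq d$, and $H^0(Q)=0$.
The latter gives $H^1(K')\subset H^1(K_G)=0$. By Serre duality,
\[
 \dim\Hom(K',\cO_X)=h^2(K')=\chi(K')=a'+r' .
\]
Let $V'\subset V$ be the smallest subspace with
$K'\subset V'\otimes\cO_X$. Then $(V')^\vee\to\Hom(K',\cO_X)$ is
injective, so $0<\dim V'\leq a'+r'$.
Let $F\subset G$ be the subsheaf generated by $V'$.
We have an exact sequence
\begin{equation}\label{eq:NF}
 0\to N\to(V'\otimes\cO_X)/K'\to F\to0
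 \qquad\text{with }N\subset Q .
\end{equation}
It shows that
\begin{equation}\label{eq:count}
 0<\rk F=\dim V'-a'-\rk N\leq r',\qquad \deg F=d'-\deg N\geq d' .
\end{equation}
Hence $d'/r'\leq\mu(F)\leq d/r$, which completes \eqref{eq:sym}.

(3) If $d'/r'=d/r$, then \eqref{eq:count} forces $\rk F=r'$.
So $\dim V'=a'+r'$ and $\rk N=0$. As $Q$ is torsion free, $N=0$.
Thus \eqref{eq:NF} becomes
\[
 0\to K'\to V'\otimes\cO_X\to F\to0,
\]
and $v(F)=(a'+r')u-v(K')=(r',d',a')$.
Since $H^0(K')=H^1(K')=0$, we get $H^0(F)=V'$ and $K_F=K'$.
\end{proof}

By (F1), the sheaf $K'$ also satisfies
\begin{equation}\label{eq:mukai}
 r'a'\leq k{d'}^2+1 .
\end{equation}

\begin{lem}\label{lem:num}
Let $r,d,a$ be positive integers with $n:=kd^2-ra+1\geq0$ and
$a>(n+1)d^2$. If integers $r',d',a'$ satisfy \eqref{eq:sym} and
\eqref{eq:mukai}, then $r'/d'=r/d$.
\end{lem}

\begin{proof}
Otherwise $r'd\geq rd'+1$. Since $a'd\geq ad'>0$, we obtain
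\[
 d^2(k{d'}^2+1)\geq(r'd)(a'd)\geq(rd'+1)ad'=(kd^2-n+1){d'}^2+ad' .
\]
Thus $a\leq ad'\leq d^2+(n-1){d'}^2\leq(n+1)d^2$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

\subsubsection{From $M_H(v)$ to $M_H(w)$}\label{sss:forward}
Let $E\in M_H(v)$, and apply Lemma \ref{lem:est} to $G=E$.
By Lemma \ref{lem:num}, part (3) applies. The subsheaf $F$ which it
provides has $d'/r'=d/r$, and $a'/r'\geq a/r$ by \eqref{eq:sym}.
So $F=E$ by \eqref{eq:stab}.
Consequently $E$ is globally generated, and $K_E=K'$ is a $\mu$-stable
bundle with Mukai vector $w$. By part (1), $H^1(E)=H^2(E)=0$.

\subsubsection{From $M_H(w)$ to $M_H(v)$}\label{sss:back}
Let $K\in M_H(w)$. It is $\mu$-stable, because $\gcd(a,d)=1$.
If $K^{\vee\vee}/K$ has length $m$, then (F1) for $K^{\vee\vee}$ reads
$2n-2-2am\geq-2$. Since $a>n$, we get $m=0$.
So $K$ is a vector bundle, and $G:=K^\vee$ is $\mu$-stable with
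$v(G)=(a,d,r)$.

Apply Lemma \ref{lem:est} to $G$, with the roles of $r$ and $a$ exchanged,
and accordingly write $v(K')=(r',-d',a')$.
The conditions \eqref{eq:sym} and \eqref{eq:mukai} are unchanged by this
exchange. So Lemma \ref{lem:num} again gives $r'/d'=r/d$, and this time it
says that
\[
 -d/r=\mu(K')\geq\mu(K_G)\geq-d/r .
\]
Hence $K_G$ is $\mu$-semi-stable, and we are in the equality case of
Lemma \ref{lem:est}~(1): $H^1(G)=H^2(G)=0$, and $\ev_G$ is surjective
outside a finite set. The dual of $\ev_G$ is therefore injective.
Define $E$ by
\begin{equation}\label{eq:coev}
 0\to K\to H^0(K^\vee)^\vee\otimes\cO_X\to E\to0 .
\end{equation}
Then $v(E)=(r+a)u-w=v$. Outside a finite set, $E$ is isomorphic to
$K_G^\vee$. It has no non-zero subsheaf of finite support, since
\eqref{eq:coev} is a locally free resolution of length one.
So $E$ is torsion free and $\mu$-semi-stable.
By Serre duality $H^0(K)=H^1(K)=0$. Hence \eqref{eq:coev} is the
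evaluation sequence of $E$, and $K_E=K$.

Suppose that $E$ is not stable. Then there is $F\subset E$ with
$v(F)=(r_1,d_1,a_1)$, $0<r_1<r$, $d_1/r_1=d/r$ and $a_1/r_1\geq a/r$.
This $F$ is $\mu$-semi-stable, and $0<d_1<d$, $a_1>0$.
By Lemma \ref{lem:est}~(1), the subsheaf $K_F\subset K_E=K$ is non-zero
and satisfies
\[
 \mu(K_F)\geq-d_1/a_1\geq-d/a=\mu(K),\qquad
 \deg K_F\geq-d_1>\deg K .
\]
As $K$ is $\mu$-stable, the first inequality gives $\rk K_F=\rk K$.
Then $\deg K_F\leq\deg K$, contradicting the second.
Therefore $E\in M_H(v)$.

\subsubsection{Families and the Mukai homomorphism}
We have just seen that $K\mapsto E\mapsto K_E$ is the identity.
Conversely, let $E\in M_H(v)$. By \ref{sss:forward} and Serre duality,
$\Hom(E,\cO_X)=\Ext^1(E,\cO_X)=0$. So the evaluation sequence of $E$ gives
$H^0(E)^\vee\cong H^0(K_E^\vee)$, and \eqref{eq:coev} for $K=K_E$
returns $E$. The two constructions are thus inverse to each other.

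Both work in families. Let $\cE$ be a flat family of members of $M_H(v)$.
Their higher cohomology vanishes, so $p_*\cE$ is a vector bundle whose
formation commutes with base change. The exact sequence
\begin{equation}\label{eq:family}
 0\to\cK\to p^*p_*\cE\to\cE\to0
\end{equation}
then defines a flat family $\cK$ with fibres $K_E$.
Likewise, a flat family $\cK$ of members of $M_H(w)$ is locally free, and
$p_*(\cK^\vee)$ is a vector bundle compatible with base change, by
\ref{sss:back}. The map $\cK\to p^*(p_*(\cK^\vee))^\vee$ is injective on
every fibre, so its cokernel is flat.
We obtain mutually inverse morphisms between $M_H(v)$ and $M_H(w)$.

Finally, take for $\cE$ in \eqref{eq:family} a quasi-universal family.
Then $\cK$ is quasi-universal for $M_H(w)$, with the same similitude.
By \eqref{eq:lambda},
\[
 \lambda_{\cK}(x)=-\langle x,u\rangle\lambda_{\cE}(u)-\lambda_{\cE}(x)
 =\lambda_{\cE}(-R(x)) .
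\]
The isometry $-R$ maps $w^\perp$ onto $v^\perp$, and so
$\theta_w=\theta_v\circ(-R)$. \qed

\section{Deformation}\label{sec:def}

\subsection{Equivalence of triples}
Fix $n\geq0$. By a \emph{triple} we mean $(X,H,v)$ as in
Theorem \ref{thm:main}, with $\langle v^2\rangle=2n-2$; in particular $H$
is general. For a triple, every semi-stable sheaf $E$ with $v(E)=v$ is
stable. Indeed, by (F2) a non-zero subsheaf with the same reduced Hilbert
polynomial has Mukai vector in $\Q v$, and so equals $E$ because $v$ is
primitive. Thus $M_H(v)$ is smooth and projective, possibly empty.

\begin{defn}
\emph{Equivalence} of triples is the equivalence relation generated by the
following operations.
\begin{enumerate}
\item[(T)]
Replace $v$ by $v\ch(L)$ with $L\in\Pic(X)$, and $H$ by an ample divisor
in the same chamber.
\item[(D)]
Replace a triple $(X,H,r+dH+a\omega)$ by a triple
$(X',H',r+dH'+a\omega)$, where $H$ and $H'$ are primitive and
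$(H^2)=({H'}^2)$.
\item[(R)]
In the situation of Proposition \ref{prop:key}, replace $v$ by $w$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:inv}
Equivalent triples have deformation equivalent moduli spaces; in
particular, if one is non-empty, so is the other.
If one is irreducible symplectic, so is the other, and in that case
assertion \textup{(2-2)} holds for both or for neither.
\end{lem}

\begin{proof}
For (R) this is Proposition \ref{prop:key}.

For (T), note that tensoring by $L$ preserves $\mu$-semi-stability.
If $E$ is $\mu$-semi-stable with $v(E)=v$ and $F\subset E$ has the same
slope, then (F2) and Riemann--Roch show that
$\chi(F\otimes L)/\rk F-\chi(E\otimes L)/\rk E$ is independent of $L$.
So $E\mapsto E\otimes L$ is an isomorphism $M_H(v)\to M_H(v\ch(L))$.
Multiplication by $\ch(L)$ is an isometry, and
$\lambda_{\cE\otimes L}(x\ch(L))=\lambda_{\cE}(x)$.
Moving $H$ in its chamber changes nothing, by (F2).

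For (D), join $(X,H)$ to $(X',H')$ by a family over a curve $T$, using
(F4), and form the relative moduli space (F3).
Its non-stable locus has closed image in $T$. This image misses the two
given points, so it is finite, and we remove it from $T$.
We are left with a smooth projective morphism to a connected curve, which
is a differentiable fibre bundle (possibly with empty fibres).
The fibres are symplectic by (F1), and connectedness, simple connectedness
and $h^{2,0}$ are constant along $T$. So either all fibres are irreducible
symplectic or none is.
A relative quasi-universal family makes the maps $\theta_{v_t}$ into a
morphism of local systems on $T$. The integral lattices and their forms
are locally constant, so (2-2) holds for all $t$ or for none.
\end{proof}

Let $r>0$, $d\neq0$ and $a$ be integers such that $\gcd(r,d,a)=1$ and
$k:=(ra+n-1)/d^2$ is a positive integer.
By (D), all triples $(X,H,r+dH+a\omega)$ with $H$ primitive and
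$(H^2)=2k$ are equivalent. By (F4), there is one with $\Pic(X)=\Z H$.
From now on, $[r,d,a]$ denotes their equivalence class.

\begin{lem}\label{lem:normal}
Let $(X,H,v)$ be a triple, $r=\rk v$ and $l=\ell(v)$.
Then there are arbitrarily large $a$ such that $(X,H,v)$ belongs to
$[r,l,a]$.
\end{lem}

\begin{proof}
We may take $H$ primitive. Suppose first that $\NS(X)=\Z H$.
By (F4) there is a K3 surface $X'$ with $\NS(X')=\Z H'\oplus\Z D$, where
\[
 ({H'}^2)=(H^2),\qquad (H',D)=0,\qquad (D^2)<-\max\{b(v),2\}.
\]
The classes orthogonal to $H'$ are the multiples of $D$. So we may assume
that $H'$ is ample, and it is then general.
Passing to $X'$ by (D) preserves $r$ and $l$.
We may therefore suppose that $\NS(X)$ has rank at least two.

Write $r=lr_0$ and $c_1(v)=l\xi$, so that $r_0+\xi$ is primitive.
Operation (T) replaces $\xi$ by $\xi+r_0c_1(L)$, so we can arrange that
$\xi\notin\Q H$. Choose a complement of $\Z H$ in $\NS(X)$, and write
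$\xi=xH+y\eta$, where $\eta$ is a primitive element of the complement and
$y>0$. Then $\gcd(r_0,x,y)=1$.
For each prime $q$ dividing $y$, at most one residue $t$ modulo $q$
satisfies $q\mid x+tr_0$. By the Chinese remainder theorem,
\[
 h:=\xi+tr_0H
\]
is primitive for infinitely many integers $t>0$.
For large $t$, the class $h$ lies in the chamber of $H$, which is an open
cone. Now (T) with $L=\cO_X(tH)$ leads to the triple
$(X,h,r+lh+a\omega)$. Here $ra=l^2(h^2)/2-n+1$ tends to infinity with $t$.
\end{proof}

\begin{lem}\label{lem:l=1}
Two triples of the same rank, both with $\ell(v)=1$, are equivalent.
\end{lem}

\begin{proof}
Let $r$ be the rank. By Lemma \ref{lem:normal}, it is enough to show that
$[r,1,a]=[r,1,a+1]$ for all large $a$.
Let $c=\max\{b(v),2\}$, which depends only on $r$ and $n$.
Consider the lattice $\Z e\oplus\Z f$ with $(e^2)=(f^2)=0$ and $(e,f)=1$,
and put $h_t=e+tf$ for real $t>c/2$.
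A non-zero lattice vector $D$ orthogonal to $h_t$ has the form $x(e-tf)$
with $x\in\Z\setminus\{0\}$, and so $(D^2)=-2tx^2<-c$.
By (F4), the lattice is therefore $\NS(Y)$ for a K3 surface $Y$ on which
all the $h_t$ are ample, and they lie in a single chamber.
For large $a$, put
\[
 v_a=r+h_{ra+n-1}+a\omega .
\]
Then $(Y,h_{ra+n-1},v_a)$ belongs to $[r,1,a]$, and
$v_a\ch(\cO_Y(f))=v_{a+1}$. So (T) gives the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
If $M_H(v)\neq\emptyset$, then $n\geq0$ by (F1).
Conversely, let $n\geq0$, and put $r=\rk v$, $l=\ell(v)$.
By Lemma \ref{lem:normal}, $(X,H,v)$ belongs to $[r,l,a]$ for some
$a>(n+1)l^2$. Since $l$ divides $r$ and $\gcd(r,l,a)=1$, we have
$\gcd(a,l)=1$. The class $[1,1,a]$ is defined as well, because $a+n-1>0$.
Both $(r,l,a)$ and $(1,1,a)$ satisfy \eqref{eq:hyp}.
Applying (R) to representatives of Picard number one, we get
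\[
 [r,l,a]=[a,-l,r],\qquad [1,1,a]=[a,-1,1].
\]
The vectors $a-lH+r\omega$ and $a-H+\omega$ representing the right hand
sides both have rank $a$ and $\ell=1$.
So $[a,-l,r]=[a,-1,1]$ by Lemma \ref{lem:l=1}, which proves
\eqref{eq:chain}.
The same lemma, in rank one, shows that $[1,1,a]$ contains
$(X,H_0,1+(1-n)\omega)$, where $H_0$ is any ample divisor on $X$ that is
general for this vector.
Hence $(X,H,v)$ is equivalent to a triple whose moduli space is
$\Hilb_X^n$. Assertions (1), (2-1) and (2-2) now follow from
Lemmas \ref{lem:hilb} and \ref{lem:inv}. \qed

\end{document}
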